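\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bl}{\mathrm{b}}
\newcommand{\wh}{\mathrm{w}}
\newcommand{\AN}{A_{\mathrm{N}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
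\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\title{Local statistics of the doubly periodic Aztec dimer model\\ by counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Berggren and Borodin: away from the arctic curve, the local statistics of the $k\times\ell$ periodic Aztec diamond converge to the ergodic Gibbs measure whose slope is the gradient of the limit shape. Earlier proofs begin by computing the inverse Kasteleyn matrix in terms of theta functions. We do not compute it. Its difference from the limit is an integral of two differentials on the spectral curve, of which we know only the sum and some zeros and poles. This is enough to bound them, because a nonzero holomorphic section of a line bundle of degree $g-1$ cannot have a zero on each of $g$ ovals.
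\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Preface}

Consider a random dimer covering of a large piece of a periodically weighted planar bipartite graph. Cohn--Kenyon--Propp~\cite{CKP} and Kenyon--Okounkov--Sheffield~\cite{KOS} predicted that near a typical point it is described by an ergodic translation-invariant Gibbs measure, namely the one whose slope is the gradient of the limit shape. The Aztec diamond with doubly periodic weights is the basic example in which frozen, rough and smooth measures all occur. Particular families of weights were treated by Chhita--Johansson~\cite{CJ}, Duits--Kuijlaars~\cite{DK}, Berggren~\cite{Ber} and Borodin--Duits~\cite{BoD}. Berggren--Borodin~\cite{BB} then proved the prediction for arbitrary periods and generic weights.

Their proof passes through non-intersecting paths, a matrix Wiener--Hopf factorization~\cite{BD}, and a linear flow on the Jacobian of the spectral curve. Boutillier--de Tili\`ere~\cite{BdT} found a shorter route, which Berggren--Borodin--George~\cite{BBG} extended to a large class of domains. There one first uses the inverse spectral theorem of Fock~\cite{Fock,BCT} to express the weights through theta functions and prime forms. One then verifies an exact double integral formula for the inverse Kasteleyn matrix, and finally finds its asymptotics.

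Our aim is to show that the limit theorem needs neither this parameterization of the weights nor an exact formula. Besides textbook complex analysis, we use two results on dimers: the determinantal formula for edge probabilities, and the fact that the spectral curve is a Harnack curve. The second is needed already to state the theorem.

\subsection{Main results}

The following statements are informal. The precise ones are in Section~\ref{sec:results}.

\begin{theorem}[Theorem~\ref{thm:main}]
Suppose that the spectral curve is non-singular and has distinct angles. At any point off the arctic curve, the inverse Kasteleyn matrix of the Aztec diamond converges to that of an ergodic translation-invariant Gibbs measure, and the local statistics converge as well. The measure and its slope are determined by two critical points of an action function.
\end{theorem}

\begin{proposition}[Proposition~\ref{prop:shape}]
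This slope is the gradient of the limit shape, and the limit shape is an integral of the differential of the action function.
\end{proposition}

These are the results of~\cite[Section~4.3]{BB}. Of the three parts of~\cite[Assumption~4.1]{BB} we keep only non-singularity. The size of the diamond is arbitrary, and no inequalities are imposed on the weights.

\subsection{The asymptotic analysis}

Extend a column of the inverse Kasteleyn matrix by zero to the whole lattice. The result is a Green function, except for unknown sources along the left and right sides of the diamond. Pairing it with the null vectors of the periodic Kasteleyn operator gives an identity
\[
\omega=\omega_L+\omega_R
\]
between differentials on the spectral curve. Here $\omega$ does not depend on the size, while $\omega_L$ and $\omega_R$ collect the sources on the two sides. Pairing it with the expected limit shows that the error we have to estimate is an integral of $\omega_L$ plus an integral of $\omega_R$.

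The shape of the diamond forces $\omega_L$ and $\omega_R$ to have zeros of high order, and it limits their poles. Positivity of the weights gives one more zero on each of the $g$ compact ovals of the curve. The central step, Lemma~\ref{lem:estimate}, says that any two real differentials with these zeros and poles are controlled by their sum, uniformly in the size. Otherwise Montel's theorem would produce a section of a line bundle of degree $g-1$ with $g$ zeros. A choice of contours then finishes the proof.

\subsection{Connections with previous work}

The statements proved here are known. Our contribution is to replace the computation of the inverse Kasteleyn matrix by Proposition~\ref{prop:error} and Lemma~\ref{lem:estimate}. The latter plays the role that non-vanishing of the theta function on a real torus plays in~\cite{BB,BdT,BBG}. Those papers obtain more than we do: they give formulas at finite size, and~\cite{BdT} also covers non-generic weights. The preprint~\cite{Tau} interprets the finite Kasteleyn matrix cohomologically in order to derive such formulas. Proposition~\ref{prop:error} is close to it in spirit.

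The remaining steps adapt existing ideas, and we prove them in full. The action function, the count of its critical points, and the idea of finding contours by planar topology in the amoeba come from~\cite{BB}; see also~\cite{BoBo} for limit shapes in terms of meromorphic differentials. Lemma~\ref{lem:angles} is a square lattice version of~\cite[Lemma~1]{KO}. Lemma~\ref{lem:ovals} is part of~\cite[Theorem~1]{KO}. We derive it by summing angles of quadrilaterals, whose convexity is known from Kenyon--Lam--Ramassamy--Russkikh~\cite{KLRR}. Lemma~\ref{lem:residue} is a residue computation of the kind found in~\cite{KOS,BCT,BB}.

\subsection*{Outline of the paper}

Sections~\ref{sec:model} and~\ref{sec:curve} contain the definitions, and Section~\ref{sec:results} the statements. Section~\ref{sec:differentials} gives a formula for the error, and Section~\ref{sec:asymptotic} shows that the error is small. Appendix~\ref{app:amoeba}, which is not used elsewhere, recovers the homeomorphism between the rough region and the amoeba.

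\section{The model}\label{sec:model}

\subsection{Dimer model}

For $(x,y)\in\ZZ^2$ place a black vertex $\bl_{x,y}$ at $(x,y)$ and a white vertex $\wh_{x,y}$ at $(x+\frac12,y+\frac12)$. Join each white vertex to the four nearest black vertices. The \emph{Kasteleyn operator} is
\begin{equation}\label{eq:K}
(Kf)(\wh_{x,y})=\gamma_{x,y}f(\bl_{x,y})+\alpha_{x,y}f(\bl_{x,y+1})+\beta_{x,y}f(\bl_{x+1,y+1})-\delta_{x,y}f(\bl_{x+1,y}),
\end{equation}
where the edge weights $\alpha,\beta,\gamma,\delta$ are positive and invariant under $\ell\ZZ\times k\ZZ$. (The gauge in~\cite{BB} is $\delta=1$.) The \emph{Aztec diamond} of size $n$ is the subgraph induced by
\[
\{\bl_{x,y}:0\le x\le n,\ 0\le y\le n-1\}\cup\{\wh_{x,y}:0\le x\le n-1,\ -1\le y\le n-1\}.
\]
Let $\PP_n$ be the measure that gives each perfect matching a probability proportional to the product of its weights, and let $K_n$ be the restriction of $K$ to the diamond. By~\cite{Kas,Ken}, $K_n$ is invertible, and distinct edges $e_i=\wh_i\bl_i$ all belong to the matching with probability
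\begin{equation}\label{eq:kenyon}
\PP_n[e_1,\dots,e_p]=\prod_{i=1}^pK(\wh_i,\bl_i)\,\det\big(K_n^{-1}(\bl_i,\wh_j)\big)_{i,j=1}^p .
\end{equation}

The \emph{height} $h(x,y)$ of the face just below $\bl_{x,y}$ is defined by $h(0,0)=0$ and
\begin{equation}\label{eq:height}
\begin{aligned}
h(x+1,y)-h(x,y)&=\one\{\wh_{x,y-1}\text{ is matched upwards}\},\\
h(x,y+1)-h(x,y)&=\one\{\bl_{x,y}\text{ is matched to the right}\}.
\end{aligned}
\end{equation}
Following the left and top sides of the diamond, we see that $h(n,n)=n$.

\subsection{Ergodic translation-invariant Gibbs measures}

For $z,w\in\CC^*$ consider the functions that are multiplied by $w$ under the shift by $(\ell,0)$ and by $z^{-1}$ under the shift by $(0,k)$. They are determined by their values on the fundamental domain $0\le x<\ell$, $0\le y<k$, and $K$ acts on them by a matrix $K(z,w)$. Put $P=\det K(z,w)$.

Let $G_{\bl\wh}(z,w)$ be the entries of $K(z,w)^{-1}$. We extend them to all pairs of vertices: shifting $\bl$ multiplies $G_{\bl\wh}$ by the factors above, and shifting $\wh$ multiplies it by their inverses. Neither $P$ nor $G$ changes if the fundamental domain is translated. For $r=(r_1,r_2)\in\RR^2$ set
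\begin{equation}\label{eq:Kr}
K_r^{-1}(\bl,\wh)=\frac1{(2\pi\ii)^2}\int_{|z|=\e^{r_1}}\int_{|w|=\e^{r_2}}G_{\bl\wh}(z,w)\,\frac{\dd w}{w}\frac{\dd z}{z}.
\end{equation}
The sum $\sum_\wh G_{\bl\wh}K(\wh,\bl')$ equals $1$ if $\bl'=\bl$, and is otherwise zero or a nonconstant monomial. Hence $K_r^{-1}K=I$.

Formula~\eqref{eq:kenyon} with $K_r^{-1}$ in place of $K_n^{-1}$ defines the ergodic Gibbs measure $\PP_r$ of~\cite{KOS}. With the sign convention of~\cite{BB}, its \emph{slope} $(s,t)$ is given by
\[
s=-\EE_r[h(\ell,0)],\qquad t=-\EE_r[h(0,k)].
\]

\section{The spectral curve}\label{sec:curve}

\subsection{The Harnack curve and its amoeba}

The polynomial $P$ has degree $\ell$ in $z^{-1}$ and degree $k$ in $w$. Let $\cR^\circ$ be its zero set in $(\CC^*)^2$, and let $\cR$ be the closure of $\cR^\circ$ in $\CC P^1\times\CC P^1$. The added points are called \emph{angles}.

To find them, note that $K(z,0)$ is block upper triangular. Its diagonal block $B_x(z)$ joins the white column $x$ to the black column $x$. This block is cyclic with two diagonals, and
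\[
\det B_x(z)=\prod_{y=0}^{k-1}\gamma_{x,y}-(-1)^kz^{-1}\prod_{y=0}^{k-1}\alpha_{x,y}.
\]
The zero of this determinant gives an angle $q_{0,x}$ with $w=0$. In the same way, the block joining the white column $x$ to the black column $x+1$ gives an angle $q_{\infty,x}$ with $w=\infty$. The blocks joining the white row $y$ to the black rows $y+1$ and $y$ give angles $p_{0,y}$ and $p_{\infty,y}$, with $z=0$ and $z=\infty$. Here $x$ is taken modulo $\ell$ and $y$ modulo $k$. We call the four groups of angles $q_0$, $q_\infty$, $p_0$ and $p_\infty$. The following assumption is in force throughout.

\begin{assumption}\label{ass}
The curve $\cR^\circ$ is non-singular, and the $2(k+\ell)$ angles are distinct.
\end{assumption}

The \emph{amoeba} $\cA$ is the image of $\cR^\circ$ under $\Log(z,w)=(\log|z|,\log|w|)$. By~\cite[Theorem~5.1]{KOS}, $\cR$ is a Harnack curve. What we need from this is the following; see~\cite{Mik,MR}.

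\begin{fact}\label{fact}
\begin{enumerate}[(i)]
\item $\cR$ is a compact Riemann surface of genus $g=(k-1)(\ell-1)$. Its real locus consists of circles $A_0,\dots,A_g$. All angles lie on $A_0$, where they form four consecutive groups in the cyclic order $q_0,p_\infty,q_\infty,p_0$.
\item The real locus cuts $\cR$ into two halves, and $\Log$ maps each of them diffeomorphically onto the interior of $\cA$. It maps the closed half, with the angles removed, homeomorphically onto $\cA$.
\item Call the \emph{compact ovals} $A_1,\dots,A_g$, and the open arcs of $A_0$ between consecutive angles, the \emph{real components}. Their images are the boundaries of the components of $\RR^2\setminus\cA$, and these components are convex.
\end{enumerate}
\end{fact}

Near the angles of the groups $q_0,p_\infty,q_\infty,p_0$ the amoeba has tentacles going down, right, up and left, respectively. Let $\cR_0$ be the open half on which $\Log$ preserves orientation, and let $\AN$ be the arc between the groups $p_\infty$ and $q_\infty$. If $r$ is in the interior of $\cA$, let $X_r$ be its preimage in $\cR_0$. If $r\notin\cA$, let $X_r$ be the real component that bounds the component of $\RR^2\setminus\cA$ containing $r$. We only use such $r$. For them the torus in~\eqref{eq:Kr} misses $\cR$ or meets it transversally, so the integral converges absolutely.

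A meromorphic differential $\omega$ is \emph{real} if complex conjugation on $\cR$ takes it to $\bar\omega$. Suppose that $\omega$ is real and has poles only at angles. Let each of $X$ and $Y$ be either a real component or a point of $\overline{\cR_0}$ that is not a pole. We write
\[
[\omega]_X^Y=\frac1\pi\im\int_X^Y\omega ,
\]
where the path lies in $\overline{\cR_0}$ and avoids the poles. Since $\omega$ is real along the real locus, this depends neither on the path nor on the choice of endpoints in $X$ and $Y$. It equals $\frac1{2\pi\ii}\int\omega$ taken over the path together with its reversed conjugate.

\subsection{The action function}

Let $D$ be a divisor of degree zero, with real coefficients, supported on the angles. By the existence of Green's functions on $\cR$, there is a function $\Phi_D$ that is harmonic off the angles and satisfies
\[
\Phi_D=-D(a)\log|\zeta|+O(1)
\]
in a local coordinate $\zeta$ at each angle $a$. We make it unique by requiring that it vanish at a fixed real point of $\cR^\circ$. Then $\Phi_D$ is linear in $D$ and invariant under conjugation. In particular, its normal derivative on the real locus is zero.

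For $(\xi,\eta)\in(-1,1)^2$ let $\phi=\Phi_{D_{\xi,\eta}}$, where
\[
D_{\xi,\eta}=\frac k2\sum_{x=0}^{\ell-1}\big((1+\xi)q_{0,x}+(1-\xi)q_{\infty,x}\big)-\frac\ell2\sum_{y=0}^{k-1}\big((1+\eta)p_{0,y}+(1-\eta)p_{\infty,y}\big).
\]
Thus $\phi=+\infty$ at the groups $q_0,q_\infty$, and $\phi=-\infty$ at the groups $p_0,p_\infty$. Locally $\phi=\re F$ with $F$ holomorphic, and $\dd F$ is a real meromorphic differential on $\cR$. Up to an additive constant, $F$ is the \emph{action function} of~\cite{BB}, whose real part is single-valued and has the same singularities. Comparing singularities, we also get
\begin{equation}\label{eq:dF}
\partial_\xi\,\dd F=-\frac k2\frac{\dd w}{w},\qquad \partial_\eta\,\dd F=\frac\ell2\frac{\dd z}{z}.
\end{equation}

The differential $\dd F$ has $2(k+\ell)$ simple poles, and therefore $2g-2+2(k+\ell)$ zeros. Along the real locus it equals $\dd\phi$. So the number of its zeros, counted with multiplicity, is even and at least two on each compact oval. It is odd on each of the $2(k+\ell)-4$ arcs that join angles of the same group, and even on the other four arcs. This forces all the zeros but two. By parity, the two remaining \emph{free} zeros either form a non-real conjugate pair or lie on the same real component.

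\begin{definition}\label{def:regions}
If the free zeros are non-real, let $X(\xi,\eta)=\Omega(\xi,\eta)$ be the one in $\cR_0$. Otherwise let $X(\xi,\eta)$ be the real component containing them. The \emph{arctic curve} is the set of $(\xi,\eta)$ for which $\dd F$ has a multiple zero. A point off this curve is \emph{rough}, \emph{smooth} or \emph{frozen} according to whether $X(\xi,\eta)$ is a point, a compact oval or an arc.
\end{definition}

\section{Main results}\label{sec:results}

\begin{theorem}\label{thm:main}
Let $(\xi,\eta)\in(-1,1)^2$ lie off the arctic curve, put $X=X(\xi,\eta)$, and choose $r$ with $X_r=X$. Let $v_n\in\ell\ZZ\times k\ZZ$ satisfy $2v_n/n\to(1+\xi,1+\eta)$. Then, for all $\bl$ and $\wh$,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}K_n^{-1}(\bl+v_n,\wh+v_n)=K_r^{-1}(\bl,\wh).
\end{equation}
Consequently $\PP_n[e_1+v_n,\dots,e_p+v_n]\to\PP_r[e_1,\dots,e_p]$ for any edges $e_1,\dots,e_p$. The convergence is uniform on compact subsets of $(-1,1)^2$ that avoid the arctic curve. The slope of $\PP_r$ is
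\begin{equation}\label{eq:slope}
(s,t)=\Big([\dd w/w]_X^{\AN},\ -[\dd z/z]_X^{\AN}\Big).
\end{equation}
\end{theorem}

\begin{proposition}\label{prop:shape}
If $(\xi,\eta)\in(-1,1)^2$ and $2(x_n,y_n)/n\to(1+\xi,1+\eta)$, then
\[
\lim_{n\to\infty}\frac1n\EE_n[h(x_n,y_n)]=\bar h(\xi,\eta):=1+\frac1{k\ell}[\dd F]_{X(\xi,\eta)}^{\AN}.
\]
In the coordinates $\big(-\frac{1+\xi}{2\ell},-\frac{1+\eta}{2k}\big)$ the gradient of $\bar h$ is the right-hand side of~\eqref{eq:slope}.
\end{proposition}

\begin{remark}
In the notation of~\cite{BB}, $[\omega]_X^{\AN}=\frac1{2\pi\ii}\int_{\gamma_{\xi,\eta}}\omega$. That paper also states~\eqref{eq:main} for the correlation kernel of the non-intersecting paths. The two forms are equivalent: $K_n^{-1}$ is a block of that kernel, and the other blocks are obtained from it by multiplying by, and adding, two-diagonal transition matrices that do not depend on $n$.
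\end{remark}

\section{Differentials and the inverse Kasteleyn matrix}\label{sec:differentials}

\subsection{Zeros and poles}

The product $PG_{\bl\wh}$ is an entry of $\adj K(z,w)$ times a monomial. On $\cR$ we define
\[
\omega_{\bl\wh}=PG_{\bl\wh}\,\frac{\dd z}{zwP_w}=-PG_{\bl\wh}\,\frac{\dd w}{zwP_z}.
\]
These differentials are real and are holomorphic on $\cR^\circ$. They do not change if $\bl$ and $\wh$ are shifted by the same period. Since $P=0$ on $\cR$,
\begin{equation}\label{eq:null}
\sum_\wh\omega_{\bl\wh}K(\wh,\bl')=0\qquad\text{for all }\bl,\bl'.
\end{equation}
On $\cR^\circ$ we have $\Tr(\adj K\,\dd K)=\dd P\neq0$, so $\adj K(z,w)\ne0$. Hence the kernel of $K(z,w)$ is spanned by a single function $\psi$ on the black vertices, and the columns of $\adj K(z,w)$ are multiples of $\psi$.

For $i\le j$ write $q_0[i,j)=\sum_{i\le m<j}q_{0,m}$ and $q_0[j,i)=-q_0[i,j)$, and likewise for the other groups. The divisor of a differential $\omega$ is denoted by $(\omega)$.

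\begin{lemma}\label{lem:angles}
If $\bl=\bl_{x,y}$ and $\wh=\wh_{x',y'}$, then
\begin{equation}\label{eq:divisor}
(\omega_{\bl\wh})\ge q_\infty[x,x')-q_0[x,x'+1)+p_0[y,y')-p_\infty[y,y'+1).
\end{equation}
If $\bl$ and $\bl'$ are at distance one, then $\psi(\bl')/\psi(\bl)$ is a nonconstant meromorphic function on $\cR$.
\end{lemma}

\begin{proof}
Consider the angle $q_{0,m}$, and use a fundamental domain with columns $m,\dots,m+\ell-1$. The roots of $P(z,0)$ are simple, so $P_z\neq0$ at $q_{0,m}$. Thus $w$ is a local coordinate there, $\dd w/(zwP_z)$ has a simple pole, and $\adj K\ne0$. At this point only the first diagonal block $B_m$ of the block upper triangular matrix $K(z,0)$ is singular. The null vector is therefore supported on column $m$. It has no zero entry in that column, because $B_m$ is cyclic with two nonzero diagonals.

So, for $\bl$ and $\wh$ in the fundamental domain, $\omega_{\bl\wh}$ has at most a simple pole at $q_{0,m}$ if $x=m$, and no pole otherwise. This is~\eqref{eq:divisor} at $q_{0,m}$. Shifting $\bl$ or $\wh$ by a period changes both sides by the same amount, so the bound at $q_{0,m}$ holds for all $\bl$ and $\wh$.

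We have also shown that $\psi(\bl_{m,y})$ is not identically zero and that $\psi(\bl_{m+1,y})/\psi(\bl_{m,y})$ vanishes at $q_{0,m}$. As $m$ is arbitrary, this ratio is nonconstant.

The argument did not use the signs of the entries of $K$. The other three groups of angles, and the vertical ratios, therefore follow by applying the symmetries $(x,y)\mapsto(-x,y)$ and $(x,y)\mapsto(y,x)$ of the lattice.
\end{proof}

The next lemma is where the Kasteleyn signs enter.

\begin{lemma}\label{lem:ovals}
For every black vertex $\bl$ and every $j=1,\dots,g$ there is a point $o_j\in A_j$ at which $\omega_{\bl\wh}$ vanishes for all $\wh$.
\end{lemma}

\begin{proof}
List the neighbors $\bl_1,\dots,\bl_4$ of a white vertex $\wh$ counterclockwise, and put $a_i=K(\wh,\bl_i)\psi(\bl_i)$. Then $a_1+\dots+a_4=0$. The four ratios $\rho=a_{i+1}/a_i$, with $i$ taken modulo $4$, are nonconstant meromorphic functions that are real on the real locus. They depend periodically on $\wh$, so there are $4k\ell$ of them. Two black vertices at distance one occur at two white vertices, in opposite orders. This divides the ratios into $2k\ell$ pairs. In each pair the product is a negative constant, because every face has exactly one edge with a minus sign in~\eqref{eq:K}.

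Call a point of $\cR^\circ$ generic if no ratio lies in $\RR\cup\{\infty\}$ there. Such points are dense. We claim that at a generic point all the numbers $\arg\rho\in(-\pi,\pi)$ have the same sign. Two paired arguments have the same sign, and their absolute values add up to $\pi$. Hence the sum of all $|\arg\rho|$ is $2\pi k\ell$. On the other hand, the four arguments at one white vertex add up to a multiple of $2\pi$.
\begin{itemize}
\item If the multiple is zero, their absolute values add up to more than $2\pi$. Otherwise the $a_i$ would lie in a closed half-plane bounded by a line through the origin, not all on that line, and could not sum to zero.
\item If it is nonzero, their absolute values add up to at least $2\pi$, with equality only if the four signs agree.
\end{itemize}
There are $k\ell$ white vertices in the fundamental domain, so equality holds at each of them. The pairing carries the sign from each white vertex to the adjacent ones, and the claim follows.

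Fix a ratio $\rho$ with $\psi(\bl)$ in the denominator, and let $S=\rho^{-1}(\RR\cup\{\infty\})$. By the open mapping theorem, $\im\rho$ takes both signs near every point of $S$. By the claim so do the imaginary parts of all the ratios, and hence all of them lie in $\RR\cup\{\infty\}$ on $S$. Now $z$ and $w$ are real multiples of products of ratios, so all but finitely many points of $S$ are real. As $S$ has no isolated points, it lies in the real locus.

If $\rho$ had no pole on $A_j$, it would have a maximum on this circle. At such a critical point $S$ would branch off the real locus. So $\rho$ has a pole $o_j\in A_j$. There $\psi(\bl)=0$, and the row of $\adj K(z,w)$ corresponding to $\bl$ vanishes.
\end{proof}

\subsection{A formula for the error}

If a real differential has no pole in the group $q_0$, then all angles of that group are equivalent as endpoints in the bracket $[\,\cdot\,]$. We then write simply $q_0$ for the endpoint, and similarly for the other groups.

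\begin{lemma}\label{lem:residue}
If $\wh$ lies to the left of $\bl$, then $K_r^{-1}(\bl,\wh)=[\omega_{\bl\wh}]_{q_0}^{X_r}$. If $\wh$ lies to the right of $\bl$, then $K_r^{-1}(\bl,\wh)=[\omega_{\bl\wh}]_{q_\infty}^{X_r}$.
\end{lemma}

\begin{proof}
The brackets are defined by~\eqref{eq:divisor}. In the first case, take a fundamental domain whose first column contains $\bl$. We see that $G_{\bl\wh}=O(w)$ as $w\to0$, for all but finitely many $z$. Evaluating the inner integral in~\eqref{eq:Kr} by residues gives $\frac1{2\pi\ii}\int\omega_{\bl\wh}$ over
\[
\{(z,w)\in\cR:|z|=\e^{r_1},\ |w|<\e^{r_2}\},
\]
oriented as part of the boundary of $\{|z|<\e^{r_1}\}$. The part of this contour in $\cR_0$ is the preimage of the vertical half-line below $r$, traversed upwards. The rest is its reversed conjugate.

Whenever the half-line leaves the amoeba, it re-enters through the same real component. Far down, it runs in a tentacle of the group $q_0$ or in a component of $\RR^2\setminus\cA$ adjacent to one. So the contributions of the pieces add up to $[\omega_{\bl\wh}]_{q_0}^{X_r}$.

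In the second case $G_{\bl\wh}=O(1/w)$ as $w\to\infty$, by reflection. We use the residues outside the circle and the half-line above $r$.
\end{proof}

Let $\bl=\bl_{x,y}$ be a vertex of the diamond of size $n$. With the points $o_j$ of Lemma~\ref{lem:ovals}, put
\begin{equation}\label{eq:D}
D=q_0[0,x)+q_\infty[x,n)-p_0[0,y)-p_\infty[y,n),\qquad E=o_1+\dots+o_g-p_{0,-1}.
\end{equation}
Note that $\deg D=0$ and $\deg E=g-1$.

\begin{proposition}\label{prop:error}
For every white vertex $\wh$ of the diamond there are real differentials $\omega_L$ and $\omega_R$, holomorphic on $\cR^\circ$, such that:
\begin{enumerate}[(i)]
\item $\omega_L+\omega_R=\omega_{\bl\wh}$;
\item $(\omega_L)\ge D+E$ outside the group $q_\infty$, and $(\omega_R)\ge D+E$ outside the group $q_0$;
\item $K_n^{-1}(\bl,\wh)-K_r^{-1}(\bl,\wh)=[\omega_L]_{X_r}^{q_0}+[\omega_R]_{X_r}^{q_\infty}$.
\end{enumerate}
\end{proposition}

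\begin{proof}
Extend $f=K_n^{-1}(\,\cdot\,,\wh)$ by zero. The white vertices outside the diamond that have a neighbor inside it form the two columns
\[
L=\{\wh_{-1,y'}:-1\le y'\le n-1\},\qquad R=\{\wh_{n,y'}:-1\le y'\le n-1\}.
\]
Hence there are real numbers $c_{\wh'}$ such that
\begin{equation}\label{eq:sources}
Kf=\one_\wh-\sum_{\wh'\in L\cup R}c_{\wh'}\one_{\wh'}.
\end{equation}
Set $\omega_L=\sum_{\wh'\in L}c_{\wh'}\omega_{\bl\wh'}$ and $\omega_R=\sum_{\wh'\in R}c_{\wh'}\omega_{\bl\wh'}$. Pairing~\eqref{eq:sources} with $\omega_{\bl\,\cdot}$ and using~\eqref{eq:null} gives~(i). Pairing it with $K_r^{-1}(\bl,\cdot\,)$ and using $K_r^{-1}K=I$ and Lemma~\ref{lem:residue} gives~(iii).

For~(ii) we apply~\eqref{eq:divisor}. If $x'=-1$, its $q_0$-part is $q_0[0,x)$. If $x'=n$, its $q_\infty$-part is $q_\infty[x,n)$. For $-1\le y'\le n-1$ its last two terms add up to at least $-p_0[-1,y)-p_\infty[y,n)$.
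\end{proof}

\section{Asymptotic analysis}\label{sec:asymptotic}

\subsection{An a priori estimate}

Fix $E$ as in~\eqref{eq:D}. Let $\cL$ be the line bundle whose local holomorphic sections are the differentials with divisor at least $E$. Its degree is $2g-2-\deg E=g-1$. Fix a Hermitian norm $\|\cdot\|$ on $\cL$ and a Riemannian metric on $\cR$.

\begin{lemma}\label{lem:estimate}
Let $D$ be an integer divisor of degree zero supported on the angles. Let $U\subset\cR$ be a conjugation-invariant open set bounded by a piecewise smooth contour $\Gamma$. Let $\omega_L,\omega_R$ be real meromorphic differentials with $(\omega_L)\ge D+E$ on $\overline U$ and $(\omega_R)\ge D+E$ on $\cR\setminus U$. Put $\omega=\omega_L+\omega_R$, and define $\sigma=\omega_L$ on $U$ and $\sigma=-\omega_R$ elsewhere. Then, for $q\in\cR^\circ\setminus\Gamma$,
\[
\|\sigma(q)\|\le C\int_\Gamma\e^{\Phi_D(q')-\Phi_D(q)}\,\frac{\|\omega(q')\|}{\dist(q,q')}\,|\dd q'|,
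\]
where $C$ does not depend on $D$, $U$, $\omega_L$, $\omega_R$ or $q$.
\end{lemma}

\begin{proof}
Fix finitely many small coordinate discs $V_\nu$, and relatively compact discs $V'_\nu\subset V_\nu$ that still cover $\cR$. Trivialize $\cL$ near each $\overline{V_\nu}$. Since $D$ is integral, there is a meromorphic function $H$ on $V_\nu$ with $|H|=\e^{\Phi_D}$, and its divisor is $-D$. The normal derivative of $\Phi_D$ vanishes on each compact oval $A_j$. So on the discs meeting $A_j$ we can, and do, use one and the same function $H$, positive on $A_j$.

In $V_\nu$ the section $H\sigma$ is holomorphic on both sides of $\Gamma$, up to the boundary, and it jumps by $H\omega$ across $\Gamma=\partial U$. In the trivialization we therefore have
\begin{equation}\label{eq:cauchy}
(H\sigma)(\zeta)=\frac1{2\pi\ii}\int_{\Gamma\cap V_\nu}\frac{(H\omega)(\zeta')}{\zeta'-\zeta}\,\dd\zeta'+\tau_\nu(\zeta).
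\end{equation}
Here $\tau_\nu$ is holomorphic in $V_\nu$, because the other two terms have the same $\bar\partial$-derivative in the sense of distributions. Put
\[
M=\iint_\cR\e^{\Phi_D}\|\sigma\|,\qquad \varepsilon=\int_\Gamma\e^{\Phi_D}\|\omega\| ,
\]
with respect to area and arc length. The Cauchy integral in~\eqref{eq:cauchy} has norm $O(\varepsilon)$ in $L^1(V_\nu)$. Hence $\tau_\nu=O(M+\varepsilon)$ in $L^1(V_\nu)$, and so uniformly on compact subsets of $V_\nu$. As $\cR$ has finite diameter, the lemma will follow from~\eqref{eq:cauchy} once we know that $M=O(\varepsilon)$.

Suppose that this fails. After scaling by real constants, we get a sequence of data $(D,U,\omega_L,\omega_R)$ with $M=1$ and $\varepsilon\to0$. By Montel's theorem, along a subsequence $H\sigma$ converges in each $L^1(V'_\nu)$ to a holomorphic section $\sigma_\nu$ of $\cL$. On overlaps these sections have equal norms, so they differ by locally constant factors of modulus one. Since $M=1$ and $\cR$ is connected, none of them vanishes identically. They thus have a common divisor of zeros. Its degree is $\deg\cL=g-1$, by the residue theorem applied to the globally defined differential $\dd\log(\sigma_\nu/\tau)$, where $\tau$ is any nonzero meromorphic section of $\cL$.

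Near $A_j$ the $\sigma_\nu$ glue to a single holomorphic differential, which is real and vanishes at $o_j$. A real differential has an even number of zeros on a circle, counted with multiplicity. So it has a further zero on $A_j$, and this is a zero of the section of $\cL$. The $g$ compact ovals give $g$ zeros, which is a contradiction.
\end{proof}

\subsection{The contours}

Fix $(\xi,\eta)$ off the arctic curve, and let $X$ and $r$ be as in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:contours}
There exist a number $\lambda$, a set $U$ with boundary $\Gamma$ as in Lemma~\ref{lem:estimate}, and piecewise smooth paths $\Lambda_0,\Lambda_\infty$ in $\overline{\cR_0}$ from $X$ to angles of the groups $q_0,q_\infty$, such that:
\begin{enumerate}[(i)]
\item $\Lambda_0$ and the group $q_0$ lie in $U$, while $\Lambda_\infty$ and the group $q_\infty$ lie outside $\overline U$;
\item $\phi<\lambda$ on $\Gamma$, and $\phi>\lambda$ on $\Lambda=\Lambda_0\cup\Lambda_\infty$.
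\end{enumerate}
In the rough case the points $\Omega$ and $\bar\Omega$ are exceptions to (i) and (ii). Near $\Omega$ there is a coordinate $\zeta$ in which $\phi=\lambda+\re\zeta^2$, $\Lambda$ is the real axis and $\Gamma$ is the imaginary axis.
\end{lemma}

\begin{proof}
We first find four starting points around $X$ at which $\phi-\lambda$ has alternating signs. In the rough case $\Omega$ is a simple zero of $\dd F$. We take $\lambda=\phi(\Omega)$ and leave $\Omega$ along the four half-axes of the coordinate $\zeta$. If $X$ is an oval, then $\phi|_X$ has two local maxima and two local minima. If $X$ is an arc, we count its ends as extrema with infinite values and take the first four extrema from one end. In both cases the two maxima exceed the two minima. We choose $\lambda$ in between, and take points of $X$ at or near these four extrema.

Every component of $\{\phi>\lambda\}\cap\cR_0$ reaches an angle of the group $q_0$ or $q_\infty$. Otherwise $\phi$ would have a finite maximum on its closure, and by symmetry this would be a local maximum of a nonconstant harmonic function on $\cR^\circ$. Similarly, every component of $\{\phi<\lambda\}\cap\cR_0$ reaches an angle of the group $p_0$ or $p_\infty$. We obtain four simple piecewise smooth rays from $X$ to angles, lying in $\cR_0$ apart from their ends. They are alternately \emph{high}, with $\phi>\lambda$, and \emph{low}, with $\phi<\lambda$.

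Map the rays to the plane by $\Log$. If $X$ is a real component, join their starting points to $r$ by straight segments; these lie outside $\cA$ by convexity. The two high rays now form one curve, and the two low rays form another. The curves meet only at $r$, and they cross there. Their ends therefore alternate on the boundary of a large square centered at the origin. The high ends lie on the horizontal sides of the square, and the low ends lie on the vertical sides. Hence the high curve joins bottom to top, and the low curve joins left to right.

The low curve is simple. Indeed, if its two rays met again, a shortcut would join left to right without meeting the high curve. Let $U$ be the part of $\cR$ lying below the low curve, so that $\Gamma$ consists of the low rays and their conjugates. Let $\Lambda_0$ and $\Lambda_\infty$ be the high rays.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

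Apply Proposition~\ref{prop:error} to $\bl+v_n$ and $\wh+v_n$. The differential $\omega=\omega_{\bl\wh}$ and the divisor $E$ do not depend on $n$. Denote the divisor $D$ of~\eqref{eq:D} by $D_n$, and put $N=n/(k\ell)$ and $\phi_n=\Phi_{D_n}/N$. Then $D_n/N\to D_{\xi,\eta}$. Since no coefficient of $D_{\xi,\eta}$ is zero,
\begin{equation}\label{eq:phin}
|\phi_n-\phi|\le o(1)\,(1+|\phi|)\qquad\text{uniformly on }\cR^\circ.
\end{equation}
Integrate along $\Lambda_0$ and $\Lambda_\infty$ in Proposition~\ref{prop:error}(iii). These paths avoid $p_{0,-1}$, so on them the length of a differential is at most a constant times its norm in $\cL$. By Proposition~\ref{prop:error}(ii) and Lemma~\ref{lem:contours}(i), Lemma~\ref{lem:estimate} applies. The error in~\eqref{eq:main} is therefore at most a constant times
\begin{equation}\label{eq:double}
\int_\Lambda\int_\Gamma\e^{N(\phi_n(q')-\phi_n(q))}\,\frac{\|\omega(q')\|}{\dist(q,q')}\,|\dd q'|\,|\dd q|.
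\end{equation}

\paragraph{The smooth and frozen regions.}
Here $\Lambda$ and $\Gamma$ are disjoint compact sets. By Lemma~\ref{lem:contours}(ii) and~\eqref{eq:phin}, there is $c>0$ such that the exponent is at most $-cN(1+|\phi(q')|)$ for large $n$. The function $\|\omega\|$ is bounded except for poles of fixed order at the angles, and these are absorbed by $\e^{-cN|\phi|}$. So~\eqref{eq:double} is exponentially small.

\paragraph{The rough region.}
The function $\phi_n$ has a critical point $\Omega_n\to\Omega$. In the coordinate $\zeta$ of Lemma~\ref{lem:contours}, uniformly on a small fixed disc,
\[
\phi_n(\Omega_n+\zeta)-\phi_n(\Omega_n)=\re\zeta^2+o(1)\,|\zeta|^2 .
\]
Move $U$, $\Gamma$ and $\Lambda$ by a diffeomorphism that acts on this disc as the translation taking $\Omega$ to $\Omega_n$. We choose it to commute with conjugation, to be the identity away from $\Omega$ and $\bar\Omega$, and to tend to the identity in $C^1$. Starting both paths at $\Omega_n$ changes the right-hand side of Proposition~\ref{prop:error}(iii) by $[\omega_L+\omega_R]_\Omega^{\Omega_n}=[\omega]_\Omega^{\Omega_n}$, which tends to zero.

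Consider~\eqref{eq:double} on the moved contours. If $q$ or $q'$ lies outside the small discs around $\Omega_n$ and $\bar\Omega_n$, the integrand is exponentially small, as before. The rest is at most a constant times
\[
\iint_{\RR^2}\frac{\e^{-N(a^2+b^2)/2}}{\sqrt{a^2+b^2}}\,\dd a\,\dd b=O(N^{-1/2}).
\]

This proves~\eqref{eq:main}, and the probabilities converge by~\eqref{eq:kenyon}. The limit is continuous in $(\xi,\eta)$ off the arctic curve, by Lemma~\ref{lem:residue} and the continuity of the zeros of $\dd F$. Since the sequence $v_n$ was arbitrary, the convergence is uniform on compact sets.

\paragraph{The slope.}
By~\eqref{eq:height}, $t+k$ is the sum of the probabilities of the edges that carry the factor $w$ in $K(z,w)$. This is the average of $\Tr(K^{-1}w\,\partial_wK)=wP_w/P$ over the torus in~\eqref{eq:Kr}. By the argument principle, $-t$ is the average over $|z|=\e^{r_1}$ of the number of roots of $P$ with $|w|>\e^{r_2}$. As in Lemma~\ref{lem:residue}, this is an integral over the preimage of the half-line above $r$, and it equals $[\dd z/z]_X^{q_\infty}=[\dd z/z]_X^{\AN}$.

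In the same way, $-s$ is the average over $|w|=\e^{r_2}$ of the number of roots with $|z|>\e^{r_1}$. The half-line to the right of $r$ is traversed leftwards, since it is oriented as part of the boundary of $\{|w|<\e^{r_2}\}$. Thus $-s=[\dd w/w]_{p_\infty}^X=-[\dd w/w]_X^{\AN}$, and~\eqref{eq:slope} follows. \qed

\subsection{Proof of Proposition~\ref{prop:shape}}

We first show that $\bar h$ is $C^1$ and has the stated gradient. Let $(\xi_j,\eta_j)\to(\xi,\eta)\in(-1,1)^2$, and let $\varepsilon_j$ be the distance between these points. Let $q_j\in X(\xi_j,\eta_j)$ be a zero of the corresponding differential $\dd F_j$. The zeros of $\dd F_j$ converge to those of $\dd F$, so along a subsequence $q_j$ tends to a zero $q$ of $\dd F$. We have $q\in X(\xi,\eta)$. This is clear if $q$ is non-real. If $q$ is real, its real component receives in the limit two zeros beyond the forced ones. Hence
\[
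k\ell\big(\bar h(\xi_j,\eta_j)-\bar h(\xi,\eta)\big)=[\dd F_j-\dd F]_{q_j}^{\AN}+[\dd F]_{q_j}^q .
\]
In a local coordinate, $F'$ has a zero of finite order at $q$, and $F'(q_j)=F'(q_j)-F_j'(q_j)=O(\varepsilon_j)$. So the last term is $O(|q_j-q|\,|F'(q_j)|)=o(\varepsilon_j)$. By~\eqref{eq:dF}, $\bar h$ is differentiable, with
\begin{equation}\label{eq:gradient}
\partial_\xi\bar h=-\frac1{2\ell}[\dd w/w]_X^{\AN},\qquad \partial_\eta\bar h=\frac1{2k}[\dd z/z]_X^{\AN}.
\end{equation}
The convergence $q_j\to q$ also shows that these derivatives are continuous.

Next we show that $\bar h=1$ near the corner $(1,1)$. At $(\xi,\eta)=(1,1)$ the differential $\dd F$ has poles only in the groups $q_0$ and $p_0$. All of its $2g-2+k+\ell$ zeros are forced: they lie on the compact ovals and between consecutive poles of the same group. So $\phi$ strictly decreases along the arc of $A_0$ that runs from the group $q_0$ through $\AN$ to the group $p_0$. For nearby $(\xi,\eta)\in(-1,1)^2$, the function $\phi$ still decreases somewhere on $\AN$, although it now goes from $-\infty$ to $+\infty$ along $\AN$. Thus $X(\xi,\eta)=\AN$ and $\bar h=1$.

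Finally, interpolate $\frac1n\EE_n[h]$ to uniformly Lipschitz functions of $(\xi,\eta)\in[-1,1]^2$, and let $\tilde h$ be a subsequential uniform limit. By Theorem~\ref{thm:main}, the increments of $\EE_n[h]$ over the two periods converge to $-s$ and $-t$, locally uniformly off the arctic curve. So $\tilde h$ has the derivatives~\eqref{eq:gradient} there.

The arctic curve has measure zero by Sard's theorem. Indeed, the triples $(q,\xi,\eta)$ with $q\in\cR^\circ$ real and $\dd F(q)=0$ form a smooth surface, because $\dd z$ and $\dd w$ have no common zero. The arctic curve is the set of critical values of the projection of this surface to the $(\xi,\eta)$-plane.

The locally Lipschitz function $\tilde h-\bar h$ thus has zero gradient almost everywhere, and so it is constant. The constant is zero because $\tilde h(1,1)=1$. \qed

\appendix

\section{The rough region and the amoeba}\label{app:amoeba}

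For completeness we include the geometric description of the rough region from~\cite[Section~4.2]{BB}. It concerns only the action function, and the proof is a condensed form of the one given there.

\begin{proposition}
The map $\Log\circ\,\Omega$ extends to a homeomorphism from the closure of the rough region in $(-1,1)^2$ onto $\cA$, and the extension takes the arctic curve to $\partial\cA$. In the coordinates of Proposition~\ref{prop:shape}, the tangents to these two curves at corresponding regular points are parallel.
\end{proposition}

\begin{proof}
Suppose that the nonzero coefficients of a divisor $D$ change sign only twice around $A_0$. Then Rolle's theorem accounts for all zeros of the differential $\partial\Phi_D$, so they are real and simple. This applies to the nonzero real combinations of $\dd z/z$ and $\dd w/w$. It also applies to $\dd F$ when $(\xi,\eta)\in\RR^2\setminus(-1,1)^2$.

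Let $q\in\overline{\cR_0}\cap\cR^\circ$. By~\eqref{eq:dF}, the condition $(\dd F)\ge q+\bar q$ is a system of two real linear equations for $(\xi,\eta)$. Near the real locus, in a real coordinate $\zeta$, the system reads $\re F'(\zeta)=0$ and $\im F'(\zeta)/\im\zeta=0$, so it depends smoothly on $q$. By the previous paragraph, it has a unique solution $\Xi(q)$, and this solution lies in $(-1,1)^2$.

The forced zeros of $\dd F$ can be chosen among the sign changes of $\dd\phi$ on the real locus, and these have odd order. So $q+\bar q$ uses up both free zeros, and $\Xi$ is injective. Its image is the union of the rough region and the arctic curve. By continuity of the zeros of $\dd F$, this image is closed in $(-1,1)^2$ and $\Xi^{-1}$ is continuous. Since $\Xi=\Omega^{-1}$ on the dense subset $\cR_0$, the first assertion follows from Fact~\ref{fact}(ii).

Along the real locus, differentiate the identity $F'(\zeta;\Xi(\zeta))=0$ and use $F''=0$. By~\eqref{eq:dF} we get $k\,\xi'\,(\log|w|)'=\ell\,\eta'\,(\log|z|)'$, which is the second assertion.
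\end{proof}

\end{document}
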